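\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}

\begin{document}

\title[A convexity proof for the Chassaing--Mairesse automaton]
{A convexity proof that the Chassaing--Mairesse automaton has a unique
invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chassaing and Mairesse found a Probabilistic Cellular Automaton (PCA) on
$\{0,1\}^\Z$ that has exactly one invariant measure and yet is not ergodic.
We prove their theorem in a few lines, from a single step of the dynamics
and the fact that a bounded convex sequence cannot increase.
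\end{abstract}


\maketitle

\section{\bf Introduction}

Let each site of $\Z^d$ carry a letter from a finite alphabet, and let the
letters be updated by a random local rule, the same at every site.
Simultaneous updates give a \emph{Probabilistic Cellular Automaton (PCA)},
see \cite{MM}. Updates triggered by independent Poisson clocks give an
\emph{Interacting Particle System (IPS)}, see \cite{Li}.

Such a process always has an invariant measure. It is called \emph{ergodic}
when it converges to the same invariant measure from every initial
condition. This can fail in two ways:
\begin{enumerate}
\item there is more than one invariant measure;
\item there is only one, but it does not attract every initial condition.
\end{enumerate}
Whether the second failure can occur was asked by Liggett \cite{Li} for IPS
and by Toom \cite{To} for PCA. Mountford \cite{Mo} ruled it out for
finite-range IPS on $\Z$. Chassaing and Mairesse \cite{CM} showed that it
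does occur for a PCA on $\Z$, which they named model $A$. Jahnel and
K\"ulske \cite{JK1,JK2} later built examples on $\Z^3$, with rules of
infinite range and with uniqueness among translation invariant measures.

\medskip

The substance of the theorem of \cite{CM} is the uniqueness. There, model
$A$ is mapped to a system of annihilating particles, which is dominated by
a monotone system of coalescing particles. The density of the latter is
computed by coupling from the past and the reflection principle, and is
found to tend to $0$.

\medskip

In this note we prove the same statement (Theorem \ref{th-main}) directly.
Call $x_i+i \bmod 2$ the \emph{phase} of site $i$. Under an invariant
measure, let $h(k)$ be the supremum, over all pairs of sites at distance
$k$, of the probability that their phases differ. One step of the dynamics
shows that $h$ is convex. Since $h(0)=0$ and $h\le 1$, this forces
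$h(1)=0$, and the theorem follows. The argument involves no auxiliary
process and no limit in time, and it quotes no earlier result. The same
one-step inequality also gives back the bounds of \cite{CM} on the speed of
convergence (Proposition \ref{pr-speed}).

\medskip

The ingredients have a long history. Flipping every other spin is the usual
way to pass from an antiferromagnet to a ferromagnet. Here it turns model
$A$, up to a global flip at each step, into a discrete-time version of the
voter model of Clifford and Sudbury \cite{CS} and Holley and Liggett
\cite{HL}. One could then follow the standard treatment of that model, by
duality with coalescing random walks and recurrence, see
\cite[Ch.~V]{Li} or \cite[Sec.~6.5]{Sw}. Convexity replaces both of these
steps: it is the analytic counterpart of recurrence on $\Z$. Closed
equations for two-point functions go back to Glauber \cite{Gl}. The closest
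computation that we know is that of Masser and ben-Avraham \cite{MbA}, for
annihilating particles in continuous time. In a spatially homogeneous
setting, they derive a discrete heat equation for the parity of the number
of particles in an interval, and they use the fact that its stationary
solutions are affine. Our contribution is to bring this idea to model $A$
through the phase, and to take a supremum over positions. The supremum
turns the equation into an inequality valid for all measures, translation
invariant or not.

\section{\bf Probabilistic Cellular Automata}

For a finite set $\Sigma$, write $\cM(\Sigma)$ for the probability measures
on $\Sigma$, and $\cM(\Sigma^\Z)$ for the Borel probability measures on the
product space $\Sigma^\Z$. We only need the neighborhood $\{-1,0\}$.

\begin{defi}
Let $f:\Sigma^2\to\cM(\Sigma)$ and $\nu\in\cM(\Sigma^\Z)$. Draw $X$ with
law $\nu$. Given $X$, draw the letters $X'_i$, $i\in\Z$, independently,
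$X'_i$ having law $f(X_{i-1}X_i)$. The law of $X'$ is denoted by $\nu F$,
and the map $F$ is the \emph{PCA} with \emph{transition function} $f$.
\end{defi}

\begin{defi}
A measure $\mu\in\cM(\Sigma^\Z)$ is \emph{invariant} if $\mu F=\mu$. The
PCA is \emph{ergodic} if it has exactly one invariant measure $\mu$, and
$\nu F^n$ converges weakly to $\mu$ for every $\nu\in\cM(\Sigma^\Z)$.
\end{defi}

\section{\bf Statement of the main result}

\subsection{Model $A$}
This is the PCA $F_A$ with alphabet $\{0,1\}$ and transition function
\[
a(01)=\delta_0,\qquad a(10)=\delta_1,\qquad
a(00)=a(11)=\tfrac12(\delta_0+\delta_1).
\]
In all four cases, $a(st)=\frac12(\delta_s+\delta_{1-t})$. In words, each
site tosses a fair coin, and either copies its left neighbor or flips its
own letter. So if $X$ has law $\nu$, and $(\eps_i)_{i\in\Z}$ are
independent fair bits, independent of $X$, then $\nu F_A$ is the law of
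$X'$, where
\begin{equation}\label{eq-rule}
X'_i=\begin{cases} X_{i-1} & \text{if } \eps_i=1,\\
1-X_i & \text{if } \eps_i=0.\end{cases}
\end{equation}

\subsection{Invariant measure}
Let $(01)^\Z$ and $(10)^\Z$ be the two \emph{alternating} configurations,
with letter $0$ and letter $1$ at the origin respectively.

\begin{theo}[Chassaing and Mairesse {\cite[Theorem 3.1]{CM}}]\label{th-main}
The only invariant measure of $F_A$ is
$\mu=\frac12\bigl(\delta_{(01)^\Z}+\delta_{(10)^\Z}\bigr)$, and $F_A$ is
not ergodic.
\end{theo}

By \eqref{eq-rule}, the two alternating configurations are exchanged at
each step, whatever the coins. Hence $\delta_{(01)^\Z}F_A^n$ does not
converge, and $F_A$ is not ergodic. For the same reason, a measure carried
by these two configurations is invariant if and only if it is $\mu$. It
remains to show that every invariant measure is carried by them.

\section{\bf Invariant measures have a constant phase}\label{se-proof}

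The \emph{phase} of a configuration $x$ at site $i$ is
$\theta_i(x)=x_i+i \bmod 2$. A configuration is alternating exactly when
its phase is the same at all sites. For $\nu\in\cM(\{0,1\}^\Z)$ and
$k\ge0$, set
\[
h_\nu(k)=\sup_{i\in\Z}\ \nu(\theta_i\ne\theta_{i+k}).
\]

\begin{lemm}\label{le-step}
For every $\nu$ and every $k\ge1$,
\begin{equation}\label{eq-step}
h_{\nu F_A}(k)\ \le\ \tfrac14\,h_\nu(k-1)+\tfrac12\,h_\nu(k)
+\tfrac14\,h_\nu(k+1).
\end{equation}
\end{lemm}

\begin{proof}
Both lines of \eqref{eq-rule} read
$\theta_i(X')=\theta_{i-\eps_i}(X)+1 \bmod 2$. So the phases of $X'$ at $i$
and $i+k$ differ if and only if those of $X$ at $i-\eps_i$ and
$i+k-\eps_{i+k}$ differ. These two sites are independent of $X$, and their
distance $k+\eps_i-\eps_{i+k}$ equals $k-1$, $k$, $k+1$ with probabilities
$\frac14$, $\frac12$, $\frac14$. Condition on the two coins, then take the
supremum over $i$.
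\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Let $\nu$ be invariant and write $h=h_\nu$. Then \eqref{eq-step} becomes
\[
h(k+1)-h(k)\ \ge\ h(k)-h(k-1),\qquad k\ge1.
\]
As $h(0)=0$, all the increments of $h$ are at least $h(1)$. Thus
$k\,h(1)\le h(k)\le1$ for all $k$, and $h(1)=0$. This means that,
$\nu$-almost surely, $\theta_i=\theta_{i+1}$ for every $i$. So $\nu$ is
carried by the two alternating configurations, as required.
\end{proof}

\section{\bf Speed of convergence for model $A$}

The proof of the theorem is complete. We now check that the shorter route
also yields the quantitative result on model $A$ in
\cite[Proposition 6.1]{CM}. As in that paper, let
\[
d_n^A=\sup_{\nu}\ \nu F_A^n(x_0=x_1),\qquad
d_n=4^{-n}\binom{2n+1}{n}\sim\frac{2}{\sqrt{\pi n}}.
\]

\begin{prop}\label{pr-speed}
For $n\ge1$, we have $\frac12\,d_{n-1}\le d_n^A\le d_n$.
\end{prop}

\begin{proof}
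For $n,k\ge0$, and with $\sgn(0)=0$, set
\[
g_n(k)=4^{-n}\sum_{m=-n}^{n}\binom{2n}{n+m}\sgn(k+m).
\]
Then $g_n(0)=0$ by symmetry. For $k\ge1$ we have $g_0(k)=1$ and, by
Pascal's rule,
\[
g_{n+1}(k)=\tfrac14\,g_n(k-1)+\tfrac12\,g_n(k)+\tfrac14\,g_n(k+1).
\]
In $g_n(1)$, the terms $m$ and $-m$ cancel when $m\ge2$, so that
$g_n(1)=4^{-n}\bigl[\binom{2n}{n}+\binom{2n}{n+1}\bigr]=d_n$.

For any $\nu$ we have $h_\nu\le g_0$. Lemma \ref{le-step} and induction
give $h_{\nu F_A^n}\le g_n$. Since $x_0=x_1$ is the same event as
$\theta_0\ne\theta_1$, taking $k=1$ gives the upper bound.

If $\nu$ is translation invariant, then so is $\nu F_A$, and
$\nu(\theta_i\ne\theta_{i+k})$ does not depend on $i$. The proof of Lemma
\ref{le-step} then gives equality in \eqref{eq-step}. Take
$\nu=\delta_{1^\Z}$. Under $\nu F_A$ the letters are independent and
uniform, so $h_{\nu F_A}=g_0/2$. By induction,
$h_{\nu F_A^n}=g_{n-1}/2$, and taking $k=1$ gives the lower bound.
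\end{proof}

\subsection*{Conclusion}

The period $2$ and the fairness of the coins are not essential. Fix
$q\ge2$ and $0<p<1$. On the alphabet $\Z/q\Z$, let $X'_i$ be $X_{i-1}$
with probability $p$ and $X_i-1$ otherwise. Section \ref{se-proof} applies
with the phase $x_i-i \bmod q$, the weights in \eqref{eq-step} becoming
$p(1-p)$, $1-2p(1-p)$, $p(1-p)$. The $q$ configurations of constant phase
are permuted cyclically, and the uniform measure on them is the only
invariant measure.

All these automata have transitions of probability zero. Chassaing and
Mairesse asked whether a PCA with positive rates can be non-ergodic and
have a unique invariant measure. The present argument does not address that
question.

\end{document}
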